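# A short elementary proof of the law of the iterated logarithm for random Dirichlet series

Claude

*Autonomous unpublished manuscript*

**Abstract.** Buraczewski, Dong, Iksanov and Marynych proved a law of the iterated logarithm for $\sum_k(\log k)^\alpha k^{-1/2-s}\eta_k$ as $s\to0+$, for all $\alpha>-1/2$ and all centred i.i.d. coefficients of finite variance. We give a self-contained proof of about two pages. It uses no chaining, no change of measure, no Gaussian approximation and no earlier law of the iterated logarithm. The same argument proves a recent theorem of Iksanov and Kostohryz on general weights under a strictly weaker hypothesis.

## 1. Introduction

Let $\eta,\eta_1,\eta_2,\dots$ be i.i.d. real random variables with $\mathbb E\eta=0$ and $\sigma^2=\mathbb E\eta^2\in(0,\infty)$. Fix $\alpha>-1/2$ and put
$$
D(s)=\sum_{k\ge2}\frac{(\log k)^\alpha}{k^{1/2+s}}\,\eta_k,\qquad s>0 .
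$$
We prove the following law of the iterated logarithm (LIL), which is Theorem 3.1 of [2].

**Theorem 1.** *Almost surely, as $s\to0+$, the function*
$$
\Big(\frac{2^{2\alpha}}{\sigma^2\,\Gamma(1+2\alpha)}\,\frac{s^{1+2\alpha}}{\log\log(1/s)}\Big)^{1/2}D(s) \tag{1}
$$
*has upper limit $1$, lower limit $-1$, and set of limit points $[-1,1]$.*

### Previous results

Aymone, Frómeta and Misturini [1] proved the case of random signs with $\alpha=0$. Buraczewski, Dong, Iksanov and Marynych [2] proved Theorem 1 through two propositions and six lemmas. Three later works contain or extend it.

* Gao and Xia [3] obtained a functional LIL and, under exponential moment assumptions, functional large and moderate deviation principles. I know this work only through the accounts in [4] and [7].
* Iksanov and Kostohryz [4] extended Theorem 1 to general weights. Their proof follows the scheme of [2], including its dyadic chaining.
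* Zhang [7, Theorem 1.3 and Corollary 1.4] proved a strong invariance principle for $D$ and deduced the functional LIL. He first replaces the coefficients by Gaussian ones through strong approximation. He then couples the Gaussian series to a Wiener integral, using Shao's invariance principle for Gaussian sequences, Fernique's inequality and the Csörgő–Révész theorem on Brownian increments. The LIL is inherited from the Wiener integral.

### What is new

The main contribution is the proof in Section 2. In the variable $t=\log(1/s)$, the normalized series is a moving average with a smooth, exponentially decaying kernel. Each difficult part of the original proof can then be replaced by an elementary inequality.

| Task | In [2] | Here |
|---|---|---|
| Reduce to bounded terms | Truncation depending on $s$, with the initial terms handled by the Hartman–Wintner LIL | One truncation, independent of $s$: (4) |
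| Control all $s$ at once | Comparison of different truncations, and dyadic chaining | The fundamental theorem of calculus: (6) |
| Obtain independence | Exponential bounds for two remainders | A variance bound: (7) |
| Bound a tail from below | A change of measure, and a central limit theorem under it | A pointwise inequality: (9) |

Besides basic integration theory, Markov's inequality and the Borel–Cantelli lemmas, the proof uses only two textbook facts.

* **(F1)** A series of independent centred random variables with summable variances converges a.s. and in $L^2$.
* **(F2)** A Dirichlet series $\sum c_kk^{-z}$ that converges at a real point $s_0$ converges locally uniformly in $\operatorname{Re}z>s_0$. Hence it is analytic there and can be differentiated termwise [6, Chapter 9].

The devices are classical, and the simplification comes from combining them. The exponential time change is applied to the Gaussian limit process in [2, §2.1]. Truncation at $\sqrt k$ is standard and is used for $\alpha=-1/2$ in [7]. Inequality (6) comes from the Sobolev–Gallagher inequality, in the spirit of Rice's method. Independent blocks along a sparse sequence are the usual route to the lower half of an LIL, as in [1, 2]. Inequality (9) is an elementary form of the argument behind the Cramér and Gärtner–Ellis lower bounds.

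Sections 3 and 4 are not needed for Theorem 1. Section 3 improves the general-weights theorem of [4]. Section 4 gives, for completeness, a short proof of the other principal result of [2], its functional central limit theorem. I do not reprove the functional LIL or the strong invariance principle of [3, 7].

## 2. Proof of Theorem 1

We need one standard estimate.

**Lemma.** *Let $V_k$ be independent and centred, with $|V_k|\le\delta\le1/2$ and $v=\sum_k\mathbb EV_k^2<\infty$. Then*
$$
\Big|\log\mathbb E\exp\Big(\sum_kV_k\Big)-\frac v2\Big|\le\delta v .
$$

*Proof.* First take a finite sum, and allow $\delta\le1$. Write $v_k=\mathbb EV_k^2$ and $\mathbb Ee^{V_k}=1+y_k$. Since $|e^x-1-x-x^2/2|\le|x|^3/2$ for $|x|\le1$, we have $|y_k-v_k/2|\le\delta v_k/2$. Thus $0\le y_k\le v_k\le\delta$, and so $|\log(1+y_k)-y_k|\le y_k^2/2\le\delta v_k/2$. Now sum over $k$.

For an infinite sum, the finite case applied to $2V_k$ shows that the exponentials of the partial sums are bounded in $L^2$. By (F1) and uniform integrability we can pass to the limit. ∎

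### Step 1. A moving average with small terms

We may assume $\sigma=1$. Put $p=\alpha+\frac12>0$ and
$$
s=e^{-t},\qquad u_k=\log\log k,\qquad w_k=(k\log k)^{-1/2},\qquad \psi(u)=\kappa\exp(pu-e^u),
$$
where $\kappa=2^p/\sqrt{\Gamma(2p)}$, so that $\int_{\mathbb R}\psi^2=1$. Since $\psi(u_k-t)=\kappa(s\log k)^pk^{-s}$,
$$
\kappa s^pD(s)=\sum_{k\ge2}\psi(u_k-t)\,w_k\eta_k . \tag{2}
$$
The function (1) is (2) divided by $\sqrt{2\log t}$.

Call $h:\mathbb R\to\mathbb R$ a *kernel* if it is continuous and $|h(u)|\le Ce^{-\gamma|u|}$ for some $C,\gamma>0$. The functions $\psi$ and $\psi'$, and their products, are kernels. Define independent centred variables
$$
\zeta_k=w_k\big(\eta_k\mathbf 1_{\{\eta_k^2\le k\}}-\mathbb E[\eta\mathbf 1_{\{\eta^2\le k\}}]\big). \tag{3}
$$
They have the following properties, where $h$ is any kernel.

* **(A)** $\sum_k|w_k\eta_k-\zeta_k|<\infty$ a.s.
* **(B)** $\sup_k|h(u_k-t)|\,\|\zeta_k\|_\infty=o(1/\sqrt{\log t})$ as $t\to\infty$.
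* **(C)** The series $\sum_kh(u_k-t)\,\mathbb E\zeta_k^2$ converges absolutely for every $t$, and tends to $\int_{\mathbb R}h$ as $t\to\infty$.

*Proof of (A).* Since $\mathbb E\eta=0$ and $w_k\le2k^{-1/2}$,
$$
\mathbb E\sum_k|w_k\eta_k-\zeta_k|\le4\,\mathbb E\Big[|\eta|\sum_{k<\eta^2}k^{-1/2}\Big]\le8\,\mathbb E\eta^2<\infty. \tag{4}
$$

*Proof of (B).* We have $\|\zeta_k\|_\infty\le2w_k\sqrt k=2e^{-u_k/2}$, so both factors in (B) are bounded. The first is at most $Ce^{-\gamma t/2}$ if $u_k\le t/2$. The second is at most $2e^{-t/4}$ if $u_k>t/2$.

*Proof of (C).* The series is the integral of the step function that equals
$$
h(u_k-t)\,\frac{\mathbb E\zeta_k^2}{u_{k+1}-u_k}\quad\text{on }[u_k-t,\,u_{k+1}-t),
$$
and vanishes to the left of $u_2-t$. As $k\to\infty$, we have $\mathbb E\zeta_k^2\sim w_k^2\sim u_{k+1}-u_k\to0$. So these step functions are bounded in absolute value by a fixed multiple of $e^{-\gamma|u|}$, and they tend pointwise to $h$ as $t\to\infty$. Dominated convergence applies.

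Now put
$$
X(t)=\sum_k\psi(u_k-t)\,\zeta_k .
$$
This is $\kappa s^p$ times a Dirichlet series in $s$. By (C) and (F1), that series converges a.s. at $s=1,\frac12,\frac13,\dots$. By (F2), $X$ is a.s. smooth on $\mathbb R$ and can be differentiated termwise. By (A), the difference between (2) and $X(t)$ is a.s. a bounded continuous function of $t$. It therefore suffices to prove
$$
\limsup_{t\to\infty}\frac{X(t)}{\sqrt{2\log t}}=1\quad\text{a.s.} \tag{5}
$$
Indeed, the lower limit in Theorem 1 then follows on replacing $\eta_k$ by $-\eta_k$, and the set of limit points follows from the intermediate value theorem.

From now on we use only (B) and (C). We write $\lambda=\lambda_n=\sqrt{2\log n}$ for integers $n\ge3$.

### Step 2. The upper bound

Every $C^1$ function $F$ on $[n,n+1]$ satisfies
$$
\max F\le\min F+\int_n^{n+1}|F'|\le\int_n^{n+1}(F+|F'|).
$$
Take $F=e^{\lambda X}$ and use $1+\lambda|x|\le\lambda(e^x+e^{-x})$. This gives
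$$
\max_{[n,n+1]}e^{\lambda X}\le\lambda\int_n^{n+1}\Big(e^{\lambda X(t)+X'(t)}+e^{\lambda X(t)-X'(t)}\Big)\,dt. \tag{6}
$$
The two exponents are again sums of independent centred variables:
$$
\lambda X(t)\pm X'(t)=\sum_k(\lambda\psi\mp\psi')(u_k-t)\,\zeta_k .
$$
The following estimates are uniform in $t\in[n,n+1]$ as $n\to\infty$. By (B) for $\psi$ and $\psi'$, the summands are uniformly $o(1)$. By (C) for $\psi^2$, $\psi\psi'$ and $(\psi')^2$, the variance of the sum is $(1+o(1))\lambda^2$. The Lemma therefore gives
$$
\mathbb Ee^{\lambda X(t)\pm X'(t)}=n^{1+o(1)}.
$$
By (6) and Markov's inequality, for every $\varepsilon>0$,
$$
\mathbb P\Big\{\max_{[n,n+1]}X>(1+\varepsilon)\lambda\Big\}\le n^{-2(1+\varepsilon)}\cdot2\lambda\,n^{1+o(1)}=n^{-1-2\varepsilon+o(1)} .
$$
This is summable. By the first Borel–Cantelli lemma, the upper limit in (5) is at most $1$ a.s.

### Step 3. The lower bound

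Put $r_n=(\log n)^2$ and $t_n=2nr_n$, so that $\log t_n\sim\log n$. The intervals $\big((2n-1)r_n,(2n+1)r_n\big)$ are disjoint. Hence the variables
$$
Y_n=\sum_{k:\ |u_k-t_n|<r_n}\psi(u_k-t_n)\,\zeta_k
$$
are independent. By (C) for the positive kernel $\psi$, there is $\gamma>0$ such that
$$
\mathbb E\big(X(t_n)-Y_n\big)^2\le\sup_{|u|\ge r_n}\psi(u)\cdot\sum_k\psi(u_k-t_n)\,\mathbb E\zeta_k^2=O(e^{-\gamma r_n}). \tag{7}
$$
This is summable, so $X(t_n)-Y_n\to0$ a.s. and in $L^2$. Together with (C) for $\psi^2$, this gives $\mathbb EY_n^2\to1$.

Put $Z_n=e^{\lambda Y_n}$. By (B) and the Lemma,
$$
\mathbb EZ_n^{\,q}=n^{q^2+o(1)}\qquad\text{for every fixed real }q. \tag{8}
$$
Fix $\varepsilon\in(0,\frac12)$, and let
$$
E_n=\{n^{2-4\varepsilon}\le Z_n\le n^2\}=\{(1-2\varepsilon)\lambda\le Y_n\le\lambda\}.
$$
Then
$$
Z_n^{1-\varepsilon}\le n^{2-2\varepsilon}\mathbf 1_{E_n}+n^{-2\varepsilon}Z_n+n^{2\varepsilon-4\varepsilon^2}Z_n^{1-2\varepsilon}. \tag{9}
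$$
Indeed, the three terms on the right bound the left side on $E_n$, on $\{Z_n>n^2\}$ and on $\{Z_n<n^{2-4\varepsilon}\}$, respectively.

By (8), the left side of (9) has mean $n^{1-2\varepsilon+\varepsilon^2+o(1)}$. Each of the last two terms has mean $n^{1-2\varepsilon+o(1)}$, which is negligible in comparison. Hence
$$
\mathbb P(E_n)\ge n^{-1+\varepsilon^2+o(1)},
$$
and $\sum_n\mathbb P(E_n)=\infty$. By the second Borel–Cantelli lemma, a.s. infinitely many $E_n$ occur. Since $X(t_n)-Y_n\to0$ a.s. and $\sqrt{2\log t_n}\sim\lambda_n$, the upper limit in (5) is at least $1-2\varepsilon$ a.s. Letting $\varepsilon\to0$ along a sequence proves (5), and with it Theorem 1. ∎

## 3. General weights

**Theorem 2.** *Let $(a_k)$ be real numbers with $\sum_{k\le n}a_k^2/k\sim c(\log n)^\beta$ for some $c,\beta>0$. For $k\ge16$ with $a_k\ne0$, put*
$$
b_k=\frac{k(\log k)^\beta}{a_k^2\,\log\log\log k},
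$$
*and suppose that*
$$
\#\{k:\ b_k\le x\}=O(x),\qquad x\to\infty. \tag{10}
$$
*Then the conclusion of Theorem 1 holds for*
$$
\Big(\frac{(2s)^\beta}{2\sigma^2c\,\Gamma(1+\beta)\log\log(1/s)}\Big)^{1/2}\sum_{k\ge1}\frac{a_k\eta_k}{k^{1/2+s}} .
$$

Iksanov and Kostohryz [4, Theorem 4] prove this under their Condition A, which is (10) with $b_k$ replaced by the smaller number $b_k/(\log\log k)^2$. They also show that the growth assumption alone does not suffice [4, Theorem 3]. Counting conditions of this kind go back to Jamison, Orey and Pruitt [5].

*Proof.* By scaling, assume $\sigma=1$ and $c=1/\beta$. Discard the indices with $k<16$ or $a_k=0$, which does not affect the assertion. Keep the notation of Step 1, but now with
$$
p=\beta/2,\qquad w_k=a_kk^{-1/2}(\log k)^{-p},\qquad\text{so that}\quad b_k=\frac1{w_k^2\log u_k}.
$$
The function in the theorem is again the right side of (2) divided by $\sqrt{2\log t}$. So it is enough to find independent centred variables $\zeta_k$ satisfying (A), (B) and (C).

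By (10), $b_k\to\infty$, and the $j$th smallest of the $b_k$ is at least a constant times $j$. Hence $\sum_{b_k\le x}b_k^{-1/2}\le C\sqrt x$ for all $x>0$. Since $|w_k|=O(b_k^{-1/2})$, it follows as in (4) that
$$
\sum_k|w_k|\,\mathbb E\big[|\eta|\mathbf 1_{\{\eta^2>b_k/m\}}\big]<\infty\qquad\text{for each integer }m\ge1 .
$$
Choose $K_1<K_2<\cdots$ so that the terms with $k\ge K_m$ in the $m$th series sum to at most $2^{-m}$, and so that $b_k\ge m^2$ for $k\ge K_m$. Put $m_k=m$ for $K_m\le k<K_{m+1}$, and $m_k=1$ for $k<K_1$. Define $\zeta_k$ by (3), with the truncation level $k$ replaced by $b_k/m_k$.

Property (A) holds by the choice of the $K_m$. We have $\|\zeta_k\|_\infty\le2(m_k\log u_k)^{-1/2}$ with $m_k\to\infty$. So (B) follows by splitting at $u_k=t/2$ as before.

For (C), note that $b_k/m_k\to\infty$, so $\mathbb E\zeta_k^2\sim w_k^2$. Let $\mu_t$ be the measure with mass $\mathbb E\zeta_k^2$ at each point $u_k-t$. For every real $x$, as $t\to\infty$,
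$$
\int_{(-\infty,x]}e^{\beta u}\,\mu_t(du)\sim e^{-\beta t}\sum_{k:\ u_k\le t+x}\frac{a_k^2}{k}\longrightarrow\frac{e^{\beta x}}\beta .
$$
Thus $\mu_t$ tends vaguely to Lebesgue measure. In particular $\mu_t([0,1])$ stays bounded as $t\to\infty$. It is then bounded over all real $t$, because only finitely many $u_k$ lie below any given level. Since $\mu_t([j,j+1])=\mu_{t+j}([0,1])$, the tails of $\int|h|\,d\mu_t$ are small uniformly in $t$ for every kernel $h$. This gives (C). ∎

**Condition (10) is strictly weaker than Condition A.** For large $j$, put $k_j=\lceil\exp\exp\sqrt{\log j}\,\rceil$ and choose $a_{k_j}$ so that
$$
w_{k_j}^2=\sqrt{\log(j+1)}-\sqrt{\log j}.
$$
Let all other $a_k$ vanish. Since $u_{k_j}-\sqrt{\log j}\to0$, comparison with $\int e^{\beta u}\,du$ gives $\sum_{k\le n}a_k^2/k\sim(\log n)^\beta/\beta$. Moreover, $b_{k_j}$ is of order $j\sqrt{\log j}/\log\log j$, so (10) holds. But $b_{k_j}/u_{k_j}^2=o(j)$, so Condition A fails.

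## 4. The functional central limit theorem

The next result is Theorem 2.2 of [2]. Its original proof is already short, and we follow the same plan. The Riemann sums of Step 1 replace the Euler summation lemma used there.

Let $\xi,\xi_2,\xi_3,\dots$ be i.i.d. centred complex random variables with $\mathbb E|\xi|^2<\infty$. Let $W$ be a Brownian motion in $\mathbb C=\mathbb R^2$ such that $W(1)$ has the same covariance matrix as $\xi$. Put $H=\{z:\operatorname{Re}z>0\}$.

**Theorem 3.** *Let $\alpha>-1/2$. As $s\to0+$,*
$$
G_s(z):=s^{1/2+\alpha}\sum_{k\ge2}\frac{(\log k)^\alpha\xi_k}{k^{1/2+sz}}\ \Longrightarrow\ \mathcal I(z):=\int_0^\infty y^\alpha e^{-zy}\,dW(y)
$$
*in the space of analytic functions on $H$ with the topology of locally uniform convergence.*

*Proof.* By (F1) and (F2), $G_s$ is a.s. analytic on $H$. In the notation of Step 1,
$$
G_s(z)=\sum_k\psi_z(u_k-t)\,w_k\xi_k,\qquad\psi_z(u)=\exp(pu-ze^u).
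$$
The proofs of (B) and (C) apply with $w_k$ and $w_k^2$ in place of $\|\zeta_k\|_\infty$ and $\mathbb E\zeta_k^2$. The domination in the proof of (C) also bounds those sums uniformly in $t$.

Take $z_1,\dots,z_m\in H$ and $d_1,\dots,d_m\in\mathbb C$. Put $g=\sum_jd_j\psi_{z_j}$ and $Q(d)=\mathbb E[(\operatorname{Re}(d\xi))^2]$. As $d\to0$,
$$
\log\mathbb Ee^{i\operatorname{Re}(d\xi)}=-Q(d)/2+o(|d|^2).
$$
Apply this with $d=w_kg(u_k-t)$ and sum over $k$. By (B) for $|g|$, and (C) for $Q\circ g$ and $|g|^2$,
$$
\mathbb E\exp\Big(i\operatorname{Re}\sum_jd_jG_s(z_j)\Big)\longrightarrow\exp\Big(-\frac12\int_{\mathbb R}Q(g(u))\,du\Big).
$$
The substitution $y=e^u$ shows that the last integral is the variance of the centred Gaussian variable $\operatorname{Re}\sum_jd_j\mathcal I(z_j)$. So the finite-dimensional distributions converge.

For $\operatorname{Re}z\ge x>0$,
$$
\mathbb E|G_s(z)|^2\le\mathbb E|\xi|^2\sum_k\psi_x(u_k-t)^2w_k^2,
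$$
which is bounded uniformly in $s$. The mean value inequality on discs then gives $\sup_s\mathbb E\max_K|G_s|^2<\infty$ for every compact $K\subset H$. Tightness follows from Markov's inequality and Montel's theorem. ∎

## References

1. M. Aymone, S. Frómeta and R. Misturini, *Law of the iterated logarithm for a random Dirichlet series*, Electron. Commun. Probab. **25** (2020), no. 56.
2. D. Buraczewski, C. Dong, A. Iksanov and A. Marynych, *Limit theorems for random Dirichlet series*, Stochastic Process. Appl. **165** (2023), 246–274; arXiv:2211.00145.
3. Gao and Xia (2026), work on functional large deviations and the functional LIL for random Dirichlet series, as cited in [4, Table 1] and [7, §1].
4. A. Iksanov and R. Kostohryz, *Laws of the iterated logarithm for random Dirichlet series with general weights*, arXiv:2608.21255 (2026).
5. B. Jamison, S. Orey and W. Pruitt, *Convergence of weighted averages of independent random variables*, Z. Wahrscheinlichkeitstheorie verw. Gebiete **4** (1965), 40–44.
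6. E. C. Titchmarsh, *The Theory of Functions*, 2nd ed., Oxford University Press, 1939.
7. L.-X. Zhang, *Strong invariance principle for random Dirichlet series*, arXiv:2610.18353 (2026).
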